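\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\So}{{\mathcal S}_{(\omega)}({\mathbb R})}
\newcommand{\Ss}{{\mathcal S}_{(\sigma)}({\mathbb R})}

\title{Gaussians and composition operators on Gelfand-Shilov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ariza, Fern\'andez and Galbis proved that $\psi'$ is bounded whenever $f\mapsto f\circ\psi$ preserves a Gelfand-Shilov class $\Sigma_d$, $d>1$, and they determined the loss of regularity caused by a polynomial $\psi$. We give short proofs of both results and of their theorem for general weights. The necessary conditions come from differentiating the image of a modulated Gaussian once. The weights need not be strong or subadditive.
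\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proofs of the main results of Ariza, Fern\'andez and Galbis \cite{afg} on the operator $C_\psi f=f\circ\psi$, where $\psi:\R\to\R$ is smooth. Their Theorem 3.9 says that $C_\psi(\Sigma_d(\R))\subset\Sigma_d(\R)$ forces $\psi'$ to be bounded, and their Theorem 3.5 is an obstruction of the same kind for a pair of strong weights. Both proofs use test functions with prescribed derivatives of all orders at a point. To obtain a bounded family of such functions they need the surjectivity of the Borel map, the nuclearity of a sequence space and the lifting of compact sets. Fa\`a di Bruno's formula and estimates for Young conjugates then lead to a contradiction. We know of no other proof, and the recent work \cite{ariza} on $\psi''$ follows the same scheme. Here none of these tools is needed. In section 2 we apply $C_\psi$ to a Gaussian centered at $\psi(y)$ with frequency $t$. The result is bounded by $1$ and has slope of modulus $|t\psi'(y)|$ at $y$, so it must contain frequencies of that order. This gives an inequality (Theorem \ref{th:key}) from which, in section 3, the first theorem follows by letting $t\to\infty$ and the second by taking $t=|\psi(y)|$. In section 4 we use Cauchy's inequality to prove the converse for polynomials, and we recover the optimal index of \cite[Corollary 3.8 and Theorem 4.4]{afg}. We do not revisit the sufficient conditions of \cite{afg} for non-polynomial symbols.

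The use of the closed graph theorem together with translated test functions is taken from \cite{afg}. Testing a change of variables on exponentials goes back at least to Beurling and Helson \cite{bh}, and the functions $e^{it\psi}$ are used in \cite{modulation} to obtain sufficient conditions on modulation spaces. See also \cite{iit} for the necessity of a Lipschitz condition in Besov spaces. Our two lemmas are standard: the first is the usual bound for time-frequency shifts (compare \cite{gz}) and the second is a form of Bernstein's inequality. We prove both, and we use no result of \cite{afg}.

\subsection{Weights and the associated spaces}

We work with the weights of Braun, Meise and Taylor \cite{bmt}, as in \cite{afg}.

\begin{definition}
A {\it weight} is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\le K(1+\omega(t))$ for some $K\in\N$ and all $t\ge0$,
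\item[$(\beta)$] $\int_0^\infty\omega(t)(1+t^2)^{-1}\,dt<\infty$,
\item[$(\gamma)$] $\log(1+t^2)=o(\omega(t))$ as $t\to\infty$,
\item[$(\delta)$] $t\mapsto\omega(e^t)$ is convex.
\end{itemize}
\end{definition}

We write $\omega(x)=\omega(|x|)$ for $x\in\R$. By $(\alpha)$, for each $A>0$ there is $L_A>0$ such that
\begin{equation}\label{eq:alpha}
\omega(s+t)\le K(1+\omega(s)+\omega(t)),\qquad \omega(At)\le L_A(1+\omega(t))
\end{equation}
for all $s,t\in\R$. By $(\beta)$ we have $\omega(t)=o(t)$, since $\omega(t)/t\le\int_t^\infty\omega(s)s^{-2}\,ds$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\xi}\,dx$.

\begin{definition}
$\So$ is the Fr\'echet space of all Schwartz functions $f:\R\to{\mathbb C}$ for which the norms
$$
q^\omega_m(f)=\max_{0\le j\le m}\ \sup_{x\in\R}\big(|f^{(j)}(x)|+|\widehat f^{\,(j)}(x)|\big)e^{m\omega(x)},\qquad m\in\N,
$$
are finite. For $\omega(t)=t^{1/d}$, $d>1$, it is denoted by $\Sigma_d(\R)$.
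\end{definition}

Throughout, $\omega$ and $\sigma$ are arbitrary weights and $\psi:\R\to\R$ is smooth.

\section{An inequality for the symbol}

For $a,t\in\R$ we put
$$
g_{a,t}(x)=e^{it(x-a)}e^{-(x-a)^2}.
$$

\begin{lemma}\label{lem:gauss}
For each $m\in\N$ there is $C>0$ such that
$$
q^\omega_m(g_{a,t})\le e^{C(1+\omega(a)+\omega(t))},\qquad a,t\in\R.
$$
\end{lemma}

\begin{proof}
The Gaussian $g=g_{0,0}$ belongs to $\So$, because $\widehat g$ is also a Gaussian and $\omega(t)=o(t)$. We have $\widehat{g_{a,t}}(\xi)=e^{-ia\xi}\,\widehat g(\xi-t)$, so Leibniz's rule and the first inequality in \eqref{eq:alpha} give
$$
q^\omega_m(g_{a,t})\le q^\omega_{Km}(g)\Big((1+|t|)^me^{Km(1+\omega(a))}+(1+|a|)^me^{Km(1+\omega(t))}\Big).
$$
The polynomial factors are absorbed by $(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:bernstein}
There is $c>0$ such that, for every Schwartz function $h$ and every $T>0$,
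$$
\|h'\|_\infty\le cT\|h\|_\infty+\int_{|\xi|\ge T}|\xi\,\widehat h(\xi)|\,d\xi.
$$
\end{lemma}

\begin{proof}
Fix a Schwartz function $\rho$ with $0\le\widehat\rho\le1$ and $\widehat\rho=1$ on $[-1,1]$. Put $\rho_T(x)=T\rho(Tx)$ and write
$$
h'=(\rho_T)'*h+(h'-\rho_T*h').
$$
The first term is bounded by $\|\rho'\|_1\,T\|h\|_\infty$. The second has Fourier transform $i\xi\big(1-\widehat\rho(\xi/T)\big)\widehat h(\xi)$, so by Fourier inversion it is bounded by the integral in the statement.
\end{proof}

\begin{theorem}\label{th:key}
If $C_\psi(\So)\subset\Ss$, then there is $C>0$ such that
\begin{equation}\label{eq:key}
\sigma\big(t\psi'(y)\big)\le C\big(1+\omega(t)+\omega(\psi(y))\big)\qquad\mbox{for all } t,y\in\R.
\end{equation}
\end{theorem}

\begin{proof}
Convergence in either space implies pointwise convergence, so $C_\psi$ has closed graph and is continuous. The seminorm
$$
\|h\|_\sigma=\int_\R|\xi\,\widehat h(\xi)|\,e^{\sigma(\xi)}\,d\xi\le q_2^\sigma(h)\int_\R|\xi|e^{-\sigma(\xi)}\,d\xi
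$$
is continuous on $\Ss$ by $(\gamma)$. Hence there are $m\in\N$ and $C_1>0$ with $\|f\circ\psi\|_\sigma\le C_1q^\omega_m(f)$ for all $f\in\So$.

Given $t$ and $y$, put $s=|t\psi'(y)|$ and $h=g_{\psi(y),t}\circ\psi$. Then
$$
\|h\|_\infty\le1,\qquad |h'(y)|=s.
$$
We may suppose $s\ge2$, since otherwise the left side of \eqref{eq:key} is at most $\sigma(2)$. Lemma \ref{lem:bernstein} with $T=s/(2c)$ gives $s\le s/2+e^{-\sigma(T)}\|h\|_\sigma$. Therefore
\begin{equation}\label{eq:lower}
e^{\sigma(s/(2c))}\le\|h\|_\sigma\le C_1\,q_m^\omega(g_{\psi(y),t}).
\end{equation}
Apply Lemma \ref{lem:gauss}, take logarithms, and remove the factor $1/(2c)$ by the second inequality in \eqref{eq:alpha} for $\sigma$.
\end{proof}

\section{Necessary conditions}

We begin with \cite[Theorem 3.9]{afg}.

\begin{theorem}\label{th:bounded}
If $d>1$ and $C_\psi(\Sigma_d(\R))\subset\Sigma_d(\R)$, then $\psi'$ is bounded.
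\end{theorem}

\begin{proof}
For $t>0$, inequality \eqref{eq:key} reads
$$
t^{1/d}|\psi'(y)|^{1/d}\le C\big(1+t^{1/d}+|\psi(y)|^{1/d}\big).
$$
Divide by $t^{1/d}$ and let $t\to\infty$ with $y$ fixed. We get $|\psi'(y)|\le C^d$.
\end{proof}

The same argument covers all the classes defined by weight sequences in \cite[Section 1.2]{afg}, whose weights satisfy the next hypothesis.

\begin{corollary}\label{cor:sequences}
Suppose that $2\omega(t)\le\omega(Ht)+H$ for some $H\ge1$ and all $t\ge0$. If $C_\psi(\So)\subset\So$, then $\psi'$ is bounded.
\end{corollary}

\begin{proof}
By \eqref{eq:key}, $\limsup_{t\to\infty}\omega(t\psi'(y))/\omega(t)\le C$ for every $y$. By the hypothesis, $\liminf_{t\to\infty}\omega(H^jt)/\omega(t)\ge2^j$ for every $j\in\N$. Choosing $j$ with $2^j>C$ we obtain $|\psi'(y)|<H^j$ for every $y$.
\end{proof}

The following result contains \cite[Theorem 3.5 and Remark 1]{afg}, where both weights are required to be strong.

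\begin{theorem}\label{th:growth}
Suppose that $|\psi(y)|\to\infty$ as $y\to+\infty$, and that $|\psi'(y)|\ge b|\psi(y)|^k$ for some $b>0$, $k\ge0$ and all large $y$. If $C_\psi(\So)\subset\Ss$, then
$$
\sigma(t^{k+1})=O(\omega(t))\qquad\mbox{as } t\to\infty.
$$
In particular, if $\omega(t^{1/(k+1)})=o(\sigma(t))$, then $f\circ\psi\notin\Ss$ for some $f\in\So$.
\end{theorem}

\begin{proof}
By the intermediate value theorem, every large $t$ equals $|\psi(y)|$ for some $y$ at which $|\psi'(y)|\ge bt^k$. Then \eqref{eq:key} gives $\sigma(bt^{k+1})\le C(1+2\omega(t))$, and \eqref{eq:alpha} removes the factor $b$. The last assertion follows on replacing $t$ by $t^{1/(k+1)}$.
\end{proof}

The same test functions also give \cite[Theorem 2.2]{afg}, again for all weights.

\begin{proposition}
No composition operator $C_\psi:\So\to\So$ is compact.
\end{proposition}

\begin{proof}
Since $g_{0,0}\circ\psi\in\So$, the function $\psi$ is not constant. Fix $y$ with $\psi'(y)\ne0$. A compact operator is bounded on some $0$-neighborhood. So if $C_\psi$ is compact, one and the same $m$ serves in \eqref{eq:lower} for all the weights $\sigma=\lambda\omega$, $\lambda>0$, and only $C_1$ depends on $\lambda$. Lemma \ref{lem:gauss} then gives
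$$
\lambda\,\limsup_{t\to\infty}\frac{\omega\big(t\psi'(y)/(2c)\big)}{\omega(t)}\le C
$$
with $C$ independent of $\lambda$. This is impossible, because the upper limit is positive by \eqref{eq:alpha}.
\end{proof}

\section{Polynomial symbols}

For polynomials the condition in Theorem \ref{th:growth} is also sufficient. Replacing $\omega$ by $\max(0,\omega-\omega(1))$ does not change the space, so in this section we assume that the weights vanish on $[0,1]$. For $\lambda>0$ and real $s\ge0$ put
$$
M^\omega_\lambda(s)=\sup_{t\ge1}t^se^{-\lambda\omega(t)}.
$$
This is $\exp(\lambda\varphi_\omega^*(s/\lambda))$ in the notation of \cite{afg}. We use the standard description of the space by derivatives (\cite[Theorem 4.8]{bjo}, \cite[Theorem 2.4]{paley}): for a smooth function $f$, each of the following conditions is equivalent to $f\in\So$.
\begin{itemize}
\item[(i)] For all $\lambda,\mu>0$, $\ \sup_{n\in\N_0}\sup_{x\in\R}|f^{(n)}(x)|e^{\mu\omega(x)}/M^\omega_\lambda(n)<\infty$.
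\item[(ii)] For all $\lambda>0$, $\ \sup_{n,\ell\in\N_0}\sup_{x\in\R}|x^\ell f^{(n)}(x)|/M^\omega_\lambda(n+\ell)<\infty$.
\end{itemize}
The function $M=M^\omega_\lambda$ is increasing and logarithmically convex, and $M(0)=1$. Hence
\begin{equation}\label{eq:M}
M(r)M(s)\le M(r+s),\qquad r,s\ge0.
\end{equation}
Also $j!=O(M(j))$, as one sees by taking $t=ej$ in the supremum and using $\omega(t)=o(t)$.

\begin{theorem}\label{th:polynomial}
Let $\psi$ be a real polynomial of degree $N\ge1$. Then $C_\psi(\So)\subset\Ss$ if and only if $\sigma(t^{2-1/N})=O(\omega(t))$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Put $p=1-1/N$. Necessity is Theorem \ref{th:growth} with $k=p$.

For sufficiency, let $f\in\So$ and write $u=u(y)=\max(1,|\psi(y)|)$. As $u$ is comparable to $(1+|y|)^N$, there is $B\ge1$ such that
$$
|y|\le Bu,\qquad|\psi(y+z)-\psi(y)|\le Bu^p\qquad(y\in\R,\ z\in{\mathbb C},\ |z|\le1).
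$$
By the chain rule, $(f\circ\psi)^{(n)}(y)$ is unchanged if $f$ is replaced by its Taylor polynomial $P$ of order $n$ at $\psi(y)$. Cauchy's inequality for $P\circ\psi$ on the circle of radius $1$ about $y$ therefore gives
\begin{equation}\label{eq:cauchy}
|(f\circ\psi)^{(n)}(y)|\le n!\sum_{k=0}^n\frac{|f^{(k)}(\psi(y))|}{k!}\,(Bu^p)^k.
\end{equation}

By the hypothesis and \eqref{eq:alpha}, there is $L>0$ with $\sigma(2Bt^{1+p})\le L(1+\omega(t))$ for $t\ge1$. Fix $\mu>0$ and put $\lambda=L\mu$ and $M=M^\omega_\lambda$. Using (i), choose $A$ so that $|f^{(k)}(x)|\le AM(k)e^{-\lambda\omega(x)}$ and $k!\le AM(k)$ for all $k$ and $x$. Since $\omega(\psi(y))=\omega(u)$, we have
$$
u^s|f^{(k)}(\psi(y))|\le AM(k)M(s),\qquad s\ge0.
$$
Let $n,\ell\in\N_0$ and $j=n+\ell$. From \eqref{eq:cauchy} and \eqref{eq:M},
\begin{align*}
|y^\ell(f\circ\psi)^{(n)}(y)|
&\le B^j\sum_{k=0}^n\binom nk(n-k)!\,u^{\ell+pk}|f^{(k)}(\psi(y))|\\
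&\le A^2B^j\sum_{k=0}^n\binom nkM(n-k)M(k)M(\ell+pk)\\
&\le A^2(2B)^jM\big((1+p)j\big)\\
&=A^2\sup_{t\ge1}\,(2Bt^{1+p})^je^{-\lambda\omega(t)}\le A^2e^\lambda M^\sigma_\mu(j).
\end{align*}
In the last step we used $-\lambda\omega(t)\le\lambda-\mu\sigma(2Bt^{1+p})$. As $\mu$ is arbitrary, (ii) shows that $f\circ\psi\in\Ss$.
\end{proof}

Taking $\omega(t)=t^{1/d}$ and $\sigma(t)=t^{1/d'}$ we obtain the optimal index found in \cite{afg}.

\begin{corollary}
Let $d,d'>1$. A real polynomial $\psi$ of degree $N\ge1$ satisfies $C_\psi(\Sigma_d(\R))\subset\Sigma_{d'}(\R)$ if and only if $d'\ge(2-1/N)d$. The inclusion holds for all non-constant real polynomials if and only if $d'\ge2d$.
\end{corollary}

\begin{remark}
For every weight $\omega$, Theorem \ref{th:polynomial} applies to $\sigma(t)=\omega(t^{1/2})$ and any non-constant real polynomial. This is \cite[Theorem 4.4]{afg} without its assumption that $\omega$ is subadditive. For general weights, \cite[Remark 4]{afg} gives $\omega(t^{1/3})$.
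\end{remark}

\begin{remark}
Some hypothesis on $\omega$ is needed in Corollary \ref{cor:sequences}. If $\omega(t)=(\max(0,\log t))^s$ with $s>1$, then by Theorem \ref{th:polynomial} every non-constant real polynomial preserves $\So$, as is also known from \cite{afg}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{ariza} H. Ariza, {\it Note on the second derivatives of symbols for Gelfand-Shilov spaces}, arXiv:2611.37508 (2026).

\bibitem{afg} H. Ariza, C. Fern\'andez, A. Galbis, {\it Composition operators on Gelfand-Shilov classes}, J. Math. Anal. Appl. 531 (2024), 127869. Results are numbered as in arXiv:2301.06353.

\bibitem{modulation} H. Ariza, C. Fern\'andez, A. Galbis, {\it Composition operators on weighted modulation spaces}, arXiv:2512.15409 (2025).

\bibitem{bh} A. Beurling, H. Helson, {\it Fourier-Stieltjes transforms with bounded powers}, Math. Scand. 1 (1953), 120--126.

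\bibitem{bjo} C. Boiti, D. Jornet, A. Oliaro, {\it Regularity of partial differential operators in ultradifferentiable spaces and Wigner type transforms}, J. Math. Anal. Appl. 446 (2017), 920--944.

\bibitem{paley} C. Boiti, D. Jornet, A. Oliaro, {\it Real Paley-Wiener theorems in spaces of ultradifferentiable functions}, J. Funct. Anal. 278 (2020), 108348.

\bibitem{bmt} R. W. Braun, R. Meise, B. A. Taylor, {\it Ultradifferentiable functions and Fourier analysis}, Results Math. 17 (1990), 206--237.

\bibitem{gz} K. Gr\"ochenig, G. Zimmermann, {\it Spaces of test functions via the STFT}, J. Funct. Spaces Appl. 2 (2004), 25--53.

\bibitem{iit} M. Ikeda, I. Ishikawa, K. Taniguchi, {\it Boundedness of composition operators on higher order Besov spaces in one dimension}, arXiv:2302.00811 (2023).

\end{thebibliography}

\end{document}
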